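# THE Σ-INVARIANTS OF SURFACE BRAID GROUPS AND CRITICAL POINTS OF LOGARITHMIC FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in every degree, the homotopical and homological Bieri–Neumann–Strebel–Renz invariants of the braid group on $n$ strands of any surface of finite type and negative Euler characteristic. They are full in degrees at most $n-2$ and empty from degree $n$ on. In degree $n-1$ they are full unless the surface is a punctured sphere, in which case an explicit finite set of characters is missing. This gives the finiteness properties of every subgroup containing the commutator subgroup. The proof rests on a Lefschetz theorem for logarithmic one-forms whose critical points may be non-isolated or lie at infinity.

## Contents

Introduction
1. A Lefschetz theorem for logarithmic forms
2. Σ-invariants of surface braid groups
3. Finiteness properties

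Appendix A. Σ-invariants: reminders
Appendix B. Configuration spaces: reminders

## Introduction

**0.1.** Let $G$ be a group of type $F_\infty$ and $\mathbf S(G)$ its sphere of real characters. Robert Bieri, Walter Neumann, Ralph Strebel and Burkhardt Renz attached to $G$ a decreasing sequence of subsets $\Sigma^m(G)\subset\mathbf S(G)$. These sets decide which subgroups containing $[G,G]$ are of type $F_m$ ([Bieri, Neumann and Strebel 1987], [Bieri and Renz 1988], [Renz 1988]). They are known in all degrees for few families of groups.

We determine them for the braid group $G=B_n(S)$ of a surface of Euler characteristic $e(S)<0$, closed or punctured, orientable or not. For $n\geq2$ the answer (2.1.3) is

$$\Sigma^{n-2}(G)=\mathbf S(G),\qquad \Sigma^{n-1}(G)=\mathbf S(G)-\mathscr E,\qquad \Sigma^{n}(G)=\varnothing .$$

The set $\mathscr E$ is empty unless $S$ is a punctured sphere. For a sphere with $k+1$ punctures it consists of one antipodal pair for each family of integers

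$$0\leq\lambda_0,\dots,\lambda_k\leq n-1,\qquad \lambda_0+\dots+\lambda_k=2n-2 .$$

These are the families of highest weights, of sum $2n-2$, for which the tensor product of the corresponding representations of $\mathfrak{sl}_2$ has a nonzero invariant.

The braid groups of the disc, the annulus and the thrice-punctured sphere are Artin groups of types $A$, $B$ and $\widetilde C$. They are among the groups treated in [Escartín Ferrer and Martínez Pérez 2023]. For closed surfaces with $e(S)\geq0$, the first invariant is computed in [de Miranda e Pereiro and Sgobbi 2023]. Those authors point out that their technique depends on the centre and does not extend to higher genus. We know of no earlier computation of all the invariants for a surface with $e(S)<0$ other than the thrice-punctured sphere.

For the pure braid group $P_n(S)$ our results are partial. We give an explicit sufficient condition for membership in each $\Sigma^m$, and show that $\Sigma^{n-1}$ is dense while $\Sigma^n$ is empty (2.1.4). For the pure braid groups of the disc, see [Koban, McCammond and Meier 2015] and [Zaremsky 2017]. For characters of iterated extensions whose kernels have good finiteness properties, see [Kochloukova and Vidussi 2023].

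**0.2.** We represent a character by a closed one-form on the configuration space and apply Morse theory. For holomorphic forms on compact Kähler manifolds, this approach is due to Carlos Simpson and Thomas Delzant in degree one ([Simpson 1993], [Delzant 2010]). In higher degrees, for forms with isolated zeros, it is developed in [Dimca, Papadima and Suciu 2009] and [Llosa Isenrich and Py 2024]. Quasi-projective versions in degree one are studied in [Rogov 2024] and [Liu 2026].

On a configuration space the critical points often lie at infinity, where points collide, and they need not be isolated. We add to the form a small multiple of the differential of a logarithmic potential, which keeps the gradient flow away from infinity. We choose the potential so that its Levi form bounds the index of every resulting zero (§1).

It then remains to bound the dimension of the critical set. In positive genus it is finite, because a harmonic form has finitely many zeros (2.3). In genus zero it is governed by polynomial solutions of a second-order differential equation, and it can contain curves (2.4). This is the source of $\mathscr E$.

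## 1. A Lefschetz theorem for logarithmic forms

### 1.1. Statements.

**1.1.1.** Let $Y$ be a closed smooth manifold of dimension $2n$ and $X\subset Y$ a connected open subset. A *linear atlas* for $(Y,X)$ consists of the following data for every $y\in Y$:

- a smooth chart $U_y\hookrightarrow\mathbf C^n$ sending $y$ to $0$;
- a finite set $\mathscr A_y$ of nonzero complex linear forms, such that $U_y-X$ is the union of their zero sets.

The transition maps are not required to be holomorphic; this will allow non-orientable surfaces. On $U_y$, the word "holomorphic" refers to the chart at $y$.

**1.1.2. Definition.** *A* potential *is a smooth function $\Psi:X\to\mathbf R$ such that, for every $y$, the function*
$$\psi_y:=\Psi-\sum_{\ell\in\mathscr A_y}\log|\ell|$$
*extends smoothly to $U_y$. A real one-form $\alpha$ on $X$ is* logarithmic *if, on every $X\cap U_y$,*
$$\alpha=\operatorname{Im}\omega_y,\qquad \omega_y=\sum_{\ell\in\mathscr A_y}r_\ell\,\frac{d\ell}{\ell}+df_y ,$$
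*with $r_\ell\in\mathbf R$ and $f_y$ holomorphic on $U_y$.*

Such a form is closed, so its periods define a character of $\pi_1(X)$.

**1.1.3. Definition.** *A holomorphic vector field $\theta$ on $U_y$ is* logarithmic *if $\theta(\ell)/\ell$ is holomorphic for all $\ell\in\mathscr A_y$. The point $y$ is* critical *for $\alpha$ if the holomorphic function $\omega_y(\theta)$ vanishes at $y$ for every such $\theta$.*

We say that $Z\subset Y$ *has dimension at most $2\delta$* if there are closed subsets $\varnothing=Z_{-1}\subset Z_0\subset\dots\subset Z_r=Z$ of $Y$ such that each $Z_j-Z_{j-1}$ is a submanifold of real dimension at most $2\delta$.

**1.1.4. Theorem.** *Let $(Y,X)$ have a linear atlas and a potential, and suppose that $X$ is aspherical. Let $\alpha$ be a logarithmic form whose character $\chi$ is nonzero. If the critical points of $\alpha$ lie in a subset $Z\subset Y$ of dimension at most $2\delta$, with $\delta<n$, then*
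$$[\chi]\in\Sigma^{\,n-\delta-1}(\pi_1X).$$

The proof takes up the rest of this section.

### 1.2. Closed forms on a manifold with boundary.

The Hessian of a closed one-form at a zero is the Hessian of a local primitive.

**1.2.1. Lemma.** *Let $M$ be a compact connected aspherical manifold, possibly with boundary, let $\beta$ be a closed one-form on $M$ with nonzero character $\chi$, and let $c\geq1$. Suppose that:*

- *(i) along $\partial M$ there is a vector field $v$ pointing strictly inwards with $\beta(v)>0$;*
- *(ii) at each zero of $\beta$, the Hessian has at least $c$ positive eigenvalues.*

*Then $[\chi]\in\Sigma^{c-1}(\pi_1M)$.*

*Proof.* Both conditions persist under $C^1$-small changes of the closed form $\beta$. Embed $M$ in a Euclidean space and add to $\beta$ the differential of a small generic linear function. We may thus assume that the zeros are nondegenerate. They are then finite in number, and interior by (i).

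Choose a vector field $V$ which is the Euclidean gradient in a Morse chart around each zero, satisfies $\beta(V)>0$ away from the zeros, and points inwards along $\partial M$. Its flow $\phi_s$ is defined for all $s\geq0$.

Suppose that $\int_0^\infty\beta(V)(\phi_sx)\,ds$ is finite. The integrand is nonnegative and has bounded derivative, so it tends to $0$. Hence $\phi_sx$ converges to a zero of $\beta$. The interior points with this property form the union of the preimages, under the maps $\phi_j$ for $j\in\mathbf N$, of the local stable discs of the zeros. By (ii), this is a countable union $W$ of submanifolds of codimension at least $c$.

Let $h$ be a primitive of $\beta$ on the universal cover $\widetilde M$, and lift $\phi$ and $W$. We show that every set $\{h>t\}$ is $(c-2)$-connected, which proves the lemma (A.1). It is nonempty because $\chi\neq0$.

A map from a sphere of dimension at most $c-2$ to $\{h>t\}$ extends to a map $u:D\to\widetilde M$ of a disc, since $\widetilde M$ is contractible. Push $u$ into the interior by the flow. Then replace it by a nearby smooth map transverse to the submanifolds making up $W$. These changes move $u|_{\partial D}$ by a homotopy inside $\{h>t\}$.

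As $\dim D<c$, the image of $u$ now misses $W$. So $h(\phi_su(x))$ increases to $+\infty$ for every $x\in D$. By compactness, $\phi_su(D)\subset\{h>t\}$ for large $s$. The boundary stays in $\{h>t\}$ throughout the flow, so the sphere is null-homotopic there. □

### 1.3. Choice of the potential.

For a smooth real function on an open subset of $\mathbf C^n$, with real Hessian $H$ viewed as a quadratic form, the Levi form is the Hermitian form $L(v)=\frac14\bigl(H(v)+H(iv)\bigr)$. The next lemma is the classical index estimate of Andreotti and Frankel.

**1.3.1. Lemma.** *If $L$ has at least $c$ positive eigenvalues at a point, then so has $H$.*

*Proof.* Let $W$ be a complex subspace of dimension $c$ on which $L$ is positive definite. Write $W=W_+\oplus W_-$ over $\mathbf R$, with $H$ positive definite on $W_+$ and $H\leq0$ on $W_-$. Then $W_-\cap iW_-=0$. Hence $\dim_{\mathbf R}W_-\leq c$, and $\dim_{\mathbf R}W_+\geq c$. □

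From now on we assume the hypotheses of 1.1.4 and put $c=n-\delta$. Fix a finite set $F\subset Y$ and compact sets $K_y\subset U_y$, for $y\in F$, which cover $Y$.

Call $x\in Y$ *good* for a potential $\Psi$ if, for every $y\in F$ with $x\in K_y$, the Levi form of $\psi_y$ has at least $c$ positive eigenvalues at $x$. The good points form an open set. The following argument is the usual construction of $q$-convex functions near an analytic subset ([Barlet 1980], [Demailly 1990]).

**1.3.2. Lemma.** *There is a potential for which every point of $Z$ is good.*

*Proof.* Suppose that all points of $Z_{j-1}$ are good for $\Psi$. The points of $Z_j$ which are not good form a compact subset $B$ of the manifold $Z_j-Z_{j-1}$.

Near a point of $B$, the set $Z_j$ is defined by the vanishing of some real coordinates $u_1,\dots,u_e$. Multiply $\sum u_i^2$ by a nonnegative bump function, and add up finitely many such products. This gives a smooth function $\rho\geq0$ on $Y$ which vanishes on $Z_j$, and whose Hessian at each point of $B$ has the tangent space of $Z_j$ as its kernel.

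In any of our charts, the Levi form of $\rho$ is positive semidefinite along $Z_j$. So the good points of $Z_j$ remain good for $\Psi+C\rho$, for every $C\geq0$.

At a point of $B$, the kernel of this Levi form is a complex subspace of the tangent space of $Z_j$. It therefore has complex dimension at most $\delta$, and the form has at least $c$ positive eigenvalues. The sets $B\cap K_y$ are compact, so all points of $B$ are good for $\Psi+C\rho$ once $C$ is large. The lemma follows by induction on $j$. □

### 1.4. Proof of Theorem 1.1.4.

Take $\Psi$ as in 1.3.2, and let $N\supset Z$ be its open set of good points. For $\varepsilon>0$, the form
$$\beta:=\alpha+\varepsilon\,d\Psi$$
has character $\chi$.

**1.4.1.** *For small $\varepsilon$, all zeros of $\beta$ lie in $N$.*

A point $y\in Y-N$ is not critical. After scaling by a complex number, we obtain a logarithmic field $\theta$ with $\omega_y(\theta)(y)=i$. The real vector field $v=\theta+\bar\theta$ satisfies
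$$\alpha(v)=\operatorname{Im}\omega_y(\theta),\qquad d\Psi(v)=\sum_{\ell\in\mathscr A_y}\operatorname{Re}\frac{\theta(\ell)}{\ell}+d\psi_y(v).$$
Near $y$, the first function exceeds $1/2$ and the second is bounded. So $\beta(v)>0$ near $y$ for all small $\varepsilon$. We conclude by compactness of $Y-N$, and fix such an $\varepsilon$.

**1.4.2.** *At each zero $x$ of $\beta$, the Hessian has at least $c$ positive eigenvalues.*

Choose $y\in F$ with $x\in K_y$. In the chart $U_y$, a local primitive of $\beta$ near $x$ is the sum of $\varepsilon\psi_y$ and a pluriharmonic function. Since $x$ is good, Lemma 1.3.1 applies.

**1.4.3.** Let $y\in Y-X$, so that $\mathscr A_y\neq\varnothing$, and let $v$ be the real radial vector field of the chart $U_y$. Then $d\ell(v)/\ell=1$ for each $\ell$, and $v$ vanishes at $y$. Because the $r_\ell$ are real,
$$\alpha(v)\longrightarrow0\quad\text{and}\quad d\Psi(v)\longrightarrow\#\mathscr A_y>0$$
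as we approach $y$. Thus $\beta(v)>0$ and $d\Psi(v)>0$ near $y$. A partition of unity gives one vector field $v$ satisfying both inequalities outside a compact subset of $X$.

The function $\Psi$ tends to $-\infty$ along $Y-X$, and for large $R$ it has no critical point in $\{\Psi\leq-R\}$. Hence $M:=\{\Psi\geq-R\}$ is a compact manifold with boundary and a deformation retract of $X$. The field $v$ points inwards along $\partial M$, and $\beta(v)>0$ there. Lemma 1.2.1 now gives $[\chi]\in\Sigma^{c-1}(\pi_1X)$. □

## 2. Σ-invariants of surface braid groups

### 2.1. Statements.

**2.1.1.** Let $\bar S$ be a closed connected surface, $P\subset\bar S$ a finite set, and $S=\bar S-P$. (A surface with boundary has the same braid groups as its interior.) We assume that $e(S)<0$ and $n\geq2$. Put
$$X=\{x\in S^n: x_i\neq x_j\text{ for }i\neq j\},\qquad P_n(S)=\pi_1(X),\qquad B_n(S)=\pi_1(X/\mathfrak S_n).$$
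The characters of $B_n(S)$ are the $\mathfrak S_n$-invariant classes in $H^1(X,\mathbf R)$.

We call $S$ *planar* if $\bar S$ is a sphere. In that case we write $S=\mathbf P^1(\mathbf C)-\{z_0,\dots,z_k\}$, with $z_0=\infty$ and $k\geq2$. Then $X$ is the complement of a hyperplane arrangement in $\mathbf C^n$. By B.4, each character of $B_n(S)$ is $g\mapsto\frac1{2\pi i}\int_g\omega$ for a unique form
$$\omega=2\kappa\sum_{i<j}d\log(x_i-x_j)-\sum_{a=1}^k\lambda_a\sum_{i}d\log(x_i-z_a)\tag{$*$}$$
with $\kappa,\lambda_a\in\mathbf R$. Define $\lambda_0$ by
$$\lambda_0+\dots+\lambda_k=(2n-2)\kappa .$$
The character takes the value $\kappa$ on a positive half twist. For $0\leq a\leq k$, it takes the value $-\lambda_a$ on a small positive loop of one point around $z_a$.

**2.1.2. Definition.** *If $S$ is planar, a character of $B_n(S)$ is* exceptional *if it is a nonzero real multiple of one with*
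$$\kappa=1,\qquad \lambda_0,\dots,\lambda_k\in\{0,1,\dots,n-1\}.$$
*If $S$ is not planar, no character is exceptional. We denote by $\mathscr E$ the set of classes of exceptional characters.*

In the planar case, $\mathscr E$ has $2\binom{2n-2+k}{k}-2(k+1)\binom{n-2+k}{k}$ elements.

**2.1.3. Theorem.** *Let $S$ be a surface of finite type with $e(S)<0$, let $n\geq2$, and put $G=B_n(S)$. Then*
$$\Sigma^m(G)=\Sigma^m(G;\mathbf Z)=\begin{cases}\mathbf S(G)&\text{if }m\leq n-2,\\ \mathbf S(G)-\mathscr E&\text{if }m=n-1,\\ \varnothing&\text{if }m\geq n.\end{cases}$$

A family $\underline w=(w_1,\dots,w_n)$ of classes in $H^1(S,\mathbf R)$ defines a character $\chi_{\underline w}=\sum_i\mathrm{pr}_i^*w_i$ of $P_n(S)$. If $S$ is not planar, every character has this form (B.2). Put $w_I=\sum_{i\in I}w_i$. Let $\nu(\underline w)$ be the largest number of pairwise disjoint nonempty subsets $I\subset\{1,\dots,n\}$ with $w_I=0$.

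**2.1.4. Theorem.** *Under the same hypotheses:*

- *(i) if $\underline w\neq0$, then $[\chi_{\underline w}]\in\Sigma^{\,n-1-\nu(\underline w)}(P_n(S))$;*
- *(ii) $\Sigma^{n-1}(P_n(S))$ contains the class of every character outside a finite union of rational hyperplanes;*
- *(iii) $\Sigma^n(P_n(S);\mathbf Z)$ is empty.*

### 2.2. The atlas and the potential.

**2.2.1.** Give $\bar S$ a conformal structure, the standard one in the planar case. Changes of conformal coordinate are holomorphic or antiholomorphic. Let $Y=\bar S^n$.

Given $y\in Y$, choose pairwise disjoint conformal discs $(D_p,t_p)$ centred at the distinct points $p\in\{y_1,\dots,y_n\}$, with $D_p\cap P\subset\{p\}$. In the planar case take $t_p=x-p$ and $t_\infty=1/x$. Put
$$I_p=\{i:y_i=p\},\qquad U_y=\prod_iD_{y_i},\qquad t_i=t_{y_i}(x_i).$$
Let $\mathscr A_y$ consist of the forms $t_i-t_j$, for $i<j$ in the same set $I_p$, and of the forms $t_i$, for $y_i\in P$. This is a linear atlas for $(Y,X)$. The following vector fields on $U_y$ are logarithmic:
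$$T_p=\sum_{i\in I_p}\frac{\partial}{\partial t_i}\quad(p\notin P),\qquad\qquad E_p=\sum_{i\in I_p}t_i\frac{\partial}{\partial t_i}.$$

**2.2.2.** If $t$ and $u$ are two conformal coordinates, then $\log|t(x)-t(x')|-\log|u(x)-u(x')|$ is smooth across the diagonal. A partition of unity therefore gives a smooth function $\Gamma$ on the complement of the diagonal in $\bar S^2$ such that $\Gamma(x,x')-\log|t(x)-t(x')|$ is smooth for every conformal coordinate $t$. The function
$$\Psi(x)=\sum_{i<j}\Gamma(x_i,x_j)+\sum_i\sum_{p\in P}\Gamma(x_i,p)$$
is a potential. Since $X$ is aspherical (B.1), Theorem 1.1.4 applies to $(Y,X)$.

### 2.3. Characters coming from the surface.

We prove 2.1.4 (i). Let $w\mapsto a_w$ be the linear choice of harmonic representatives given by B.3. The form $\alpha=\sum_i\mathrm{pr}_i^*a_{w_i}$ is logarithmic and has character $\chi_{\underline w}$. This character is nonzero because $\pi_1X\to\pi_1(S)^n$ is surjective.

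Let $Q\subset\bar S$ be the union of $P$ and the zero sets of the forms $a_{w_I}$ with $w_I\neq0$. It is finite.

Let $y$ be critical, and let $p\notin Q$ be one of its coordinates. On $D_p$, write $a_w=\operatorname{Im}(\varphi_w\,dt_p)$, where $\varphi_w$ is holomorphic and depends linearly on $w$. Then
$$0=\omega_y(T_p)(y)=\sum_{i\in I_p}\varphi_{w_i}(p)=\varphi_{w_{I_p}}(p).$$
Since $p\notin Q$, this forces $w_{I_p}=0$. (For equal $w_i$ on a closed Riemann surface, this is the transversality computation behind Deligne's acyclicity theorem for the Abel–Jacobi map; see [Orgogozo and Riou 2023, 2.1.1].)

Let $Z_j\subset Y$ be the closed set of points whose coordinates take at most $j$ distinct values outside $Q$. Near a point of $Z_j-Z_{j-1}$, a point of $Z_j$ is obtained by moving these $j$ values and fixing the coordinates that lie in $Q$. So $Z_j-Z_{j-1}$ is a submanifold of dimension $2j$.

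The sets $I_p$ are disjoint, so every critical point lies in $Z_{\nu(\underline w)}$. Also $\nu(\underline w)<n$, because $\underline w\neq0$. Theorem 1.1.4 gives the result. □

### 2.4. Critical points in the planar case.

Let $S$ be planar and let $\omega$ be given by $(*)$. The form $\operatorname{Im}\omega$ is logarithmic, with $\omega_y=\omega$. Its residue is $2\kappa$ along $t_i=t_j$. Along $t_i=0$, where $y_i=z_a$, its residue is $-\lambda_a$, including for $a=0$. With $s=\#I_p$, we get
$$\omega(E_p)(y)=\begin{cases}\kappa\,s(s-1)&\text{if }p\notin P,\\ s\bigl(\kappa(s-1)-\lambda_a\bigr)&\text{if }p=z_a.\end{cases}\tag{†}$$

The next proof uses the correspondence of Heine and Stieltjes between critical points and polynomial solutions of differential equations. Curves of critical points inside $X$, for integral weights, were studied in [Scherbak and Varchenko 2003]. We need all real weights, and also the points of $Y-X$.

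**2.4.1. Proposition.** *Suppose that $\kappa=1$. The critical points of $\operatorname{Im}\omega$ lie in an algebraic subset of $Y=(\mathbf P^1)^n$ of complex dimension at most one. If the character is not exceptional, they are finite in number.*

*Proof.* Put $\mu=\lambda_1+\dots+\lambda_k$ and
$$A(t)=\prod_{a=1}^k(t-z_a),\qquad \mathscr Df=A\cdot\Bigl(f''-\sum_{a=1}^k\frac{\lambda_a}{t-z_a}\,f'\Bigr).$$
The operator $\mathscr D$ preserves polynomials. We record two elementary facts.

- (a) If $f$ vanishes to order $s\geq1$ at $z_a$, with $a\geq1$, then $\mathscr Df$ vanishes there to order at least $s-1$. It vanishes to order at least $s$ if and only if $s=\lambda_a+1$.
- (b) If $f$ is monic of degree $e$, then $\deg\mathscr Df\leq e+k-2$. The coefficient of $t^{e+k-2}$ in $\mathscr Df$ is $-q(e)$, where $q(e):=e(\mu+1-e)$.

The solutions of $q(e)=q(n)$ are $e=n$ and $e=\mu+1-n=n-1-\lambda_0$.

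Let $y$ be critical, and put $f(t)=\prod_{y_i\neq\infty}(t-y_i)$. By (†), the roots of $f$ outside $P$ are simple, and each $z_a$ occurs among the $y_i$ either $0$ or $\lambda_a+1$ times. Taking $a=0$, we find $q(\deg f)=q(n)$.

At a root $p=y_i$ outside $P$, the condition $\omega(T_p)(y)=0$ reads
$$\sum_{a=1}^k\frac{\lambda_a}{p-z_a}=\sum_{j\neq i,\ y_j\neq\infty}\frac2{p-y_j}=\frac{f''(p)}{f'(p)},$$
that is, $\mathscr Df(p)=0$. Together with (a), this shows that $f$ divides $\mathscr Df$. By (b),
$$\mathscr Df+Vf=0\tag{‡}$$
for a polynomial $V$ of degree at most $k-2$ whose coefficient of $t^{k-2}$ is $q(n)$.

Only finitely many polynomials $V$ of degree at most $k-2$ admit a nonzero solution $f$ of (‡) of degree at most $n$. To see this, consider the closed subset
$$\{u\,\mathscr Df+Vf=0\}\subset\mathbf P(\mathbf C[t]_{\leq n})\times\mathbf P(\mathbf C\oplus\mathbf C[t]_{\leq k-2}),$$
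with coordinates $([f],[u:V])$. It does not meet $u=0$. Its image in the second factor is thus a projective algebraic set contained in an affine space, and so it is finite.

For each $V$, the solutions of (‡) form a vector space of dimension at most two. The map $y\mapsto[f]$ is the finite quotient map $(\mathbf P^1)^n\to\mathbf P^n$, and it sends the critical points into a finite union of points and lines. This proves the first assertion.

Suppose that there are infinitely many critical points. Then, for some $V$ whose coefficient of $t^{k-2}$ is $q(n)$, the solutions of (‡) in $\mathbf C[t]_{\leq n}$ form a plane. For each $a\geq1$, this plane contains a nonzero polynomial vanishing at $z_a$, and (a) gives $\lambda_a+1\in\{1,\dots,n\}$. It also contains a nonzero polynomial of degree $e<n$. By (b) we have $q(e)=q(n)$, so $\lambda_0=n-1-e\in\{0,\dots,n-1\}$. Hence the character is exceptional. □

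### 2.5. The exceptional characters.

Let $\mathscr B^\bullet$ be the complex algebra of forms generated by the $d\log(x_i-x_j)$ and the $d\log(x_i-z_a)$. The calculation below is the $\mathfrak{sl}_2$ case of the link between logarithmic forms and Lie algebra homology found in [Schechtman and Varchenko 1991]. We give it in full.

**2.5.1. Proposition.** *If $\kappa=1$ and $\lambda_0,\dots,\lambda_k\in\{0,\dots,n-1\}$, then $H^{n-1}(\mathscr B^\bullet,\omega\wedge)\neq0$.*

We call a form *alternating* if $\mathfrak S_n$ acts on it by the sign character.

**2.5.2. Lemma.** *The only alternating element of $\mathscr B^{n-2}$ is zero.*

*Proof.* It suffices to show that antisymmetrization kills each nonzero product $\zeta$ of $n-2$ generators. Form a graph on $\{1,\dots,n,\star\}$, with an edge $ij$ for each factor $d\log(x_i-x_j)$ and an edge $i\star$ for each factor $d\log(x_i-z_a)$. Since $\zeta\neq0$, this graph is a forest. It has $n+1$ vertices and $n-2$ edges, so two of its components do not contain $\star$.

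If both are single vertices, the transposition exchanging them fixes $\zeta$, and we are done.

Otherwise one of them has a vertex set $T$ with at least two elements. The factors of $\zeta$ involving the variables of $T$ have product
$$\pm\,\tau\Big/\prod_{ij}(x_i-x_j),$$
where $ij$ runs over the edges of the component and $\tau$ is a constant volume form on $\mathbf C^T/\mathbf C(1,\dots,1)$. The group $\mathfrak S_T$ acts on $\tau$ by the sign. Antisymmetrizing over $\mathfrak S_T$ therefore gives $\rho\tau$, with $\rho$ a symmetric rational function, homogeneous of negative degree.

The product of $\rho$ with the Vandermonde polynomial is an alternating polynomial, hence divisible by the Vandermonde polynomial. So $\rho$ is a polynomial of negative degree, and $\rho=0$. □

**2.5.3.** We prove Proposition 2.5.1. As $\omega$ is symmetric, an alternating coboundary is the coboundary of an alternating form. By the lemma, it is therefore enough to find a nonzero alternating cocycle of degree $n-1$.

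Take indeterminates $\xi_1,\dots,\xi_k$, and put
$$R(x)=\sum_{a=1}^k\frac{\xi_a}{x-z_a},\qquad \Omega=dx_1\wedge\dots\wedge dx_n .$$
Let $\eta$ be the contraction of $\Omega$ with the symmetric vector field $\sum_i\bigl(\prod_{j\neq i}R(x_j)\bigr)\partial/\partial x_i$. Using multi-indices $J=(j_1,\dots,j_k)$, expand
$$\Phi:=\prod_{i=1}^nR(x_i)=\sum_{|J|=n}\xi^J\Phi_J,\qquad \eta=\sum_{|J|=n-1}\xi^J\eta_J .$$

The $\eta_J$ are alternating elements of $\mathscr B^{n-1}$. They are linearly independent: their coefficients of $dx_1\wedge\dots\wedge dx_{n-1}$ are, up to sign, sums of disjoint nonempty sets of the independent functions $\prod_{i<n}(x_i-z_{a_i})^{-1}$.

We have
$$\omega\wedge\eta=\sum_i\Bigl(\sum_{j\neq i}\frac2{x_i-x_j}-\sum_a\frac{\lambda_a}{x_i-z_a}\Bigr)\prod_{l\neq i}R(x_l)\cdot\Omega .$$
Group the terms $(i,j)$ and $(j,i)$, and use the identity
$$\frac{R(x_j)-R(x_i)}{x_i-x_j}=\sum_a\frac{\xi_a}{(x_i-z_a)(x_j-z_a)} .$$
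This gives $\omega\wedge\eta=\sum_a(\xi_a\partial_{\xi_a}^2-\lambda_a\partial_{\xi_a})\Phi\cdot\Omega$. If $\mathbf e_a$ denotes the $a$-th unit multi-index, the coefficient of $\xi^J$ is
$$\omega\wedge\eta_J=\sum_{a=1}^k(j_a+1)(j_a-\lambda_a)\,\Phi_{J+\mathbf e_a}\,\Omega .$$

Let $\mathscr J_s$ be the set of multi-indices with $|J|=s$ and $j_a\leq\lambda_a$ for all $a$. The formula shows that $\omega\wedge$ maps the span of the $\eta_J$, for $J\in\mathscr J_{n-1}$, into the span of the $\Phi_J\Omega$, for $J\in\mathscr J_n$. It remains to check that $\#\mathscr J_{n-1}>\#\mathscr J_n$.

Let $V_\lambda$ be the irreducible representation of $\mathfrak{sl}_2$ of highest weight $\lambda$. The number $\#\mathscr J_s$ is the multiplicity of the weight $2n-2-\lambda_0-2s$ in $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_k}$. For $s=n-1$ and $s=n$ these weights are $-\lambda_0$ and $-\lambda_0-2$. Hence
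$$\#\mathscr J_{n-1}-\#\mathscr J_n=\dim\,(V_{\lambda_0}\otimes\dots\otimes V_{\lambda_k})^{\mathfrak{sl}_2}.$$

Write in a row $\lambda_0$ copies of the symbol $0$, then $\lambda_1$ copies of $1$, and so on. There are $2n-2$ symbols. For $1\leq i\leq n-1$, pair the symbols in positions $i$ and $i+n-1$. Since every $\lambda_a\leq n-1$, each pair $(a,b)$ has $a\neq b$. The product over these pairs of the determinants $u_av_b-u_bv_a$ is a nonzero invariant polynomial of multidegree $(\lambda_0,\dots,\lambda_k)$. So the dimension above is positive. □

### 2.6. End of the proofs.

**2.6.1.** *Proof of 2.1.4 (iii).* Suppose that $[\chi]\in\Sigma^n(P_n(S);\mathbf Z)$. By A.3, some rank one local system $\mathscr L$ on $X$ has no cohomology in degrees at most $n$. By B.1, it has none in degrees above $n+1$. Thus
$$(-1)^ne(X)=-\dim H^{n+1}(X,\mathscr L)\leq0 .$$
But $e(X)=\prod_{j=0}^{n-1}(e(S)-j)$ is a product of $n$ negative numbers, a contradiction.

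**2.6.2.** *Proof of 2.1.4 (ii).* If $S$ is not planar, this follows from (i) and B.2.

If $S$ is planar, every character of $P_n(S)$ is represented by $\operatorname{Im}\omega$, where $\omega$ is a real combination of the generators of $\mathscr B^1$, no longer symmetric. For $y\notin X$, choose a coordinate $p$ of $y$ with $p\in P$ or $\#I_p\geq2$. The number $\omega(E_p)(y)$ is given by one of finitely many rational linear forms in the coefficients of $\omega$. By (†), none of these linear forms is identically zero.

If none vanishes at $\omega$, then no point of $Y-X$ is critical, and $\omega$ has no zero near $Y-X$. The critical set is then a compact algebraic subset of the affine variety $X$. It is therefore finite, and 1.1.4 applies with $\delta=0$.

**2.6.3.** *Proof of 2.1.3.* By A.2, we may test a nonzero character $\chi$ of $G$ after restriction to $P_n(S)$. The case $m\geq n$ is then 2.1.4 (iii).

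Suppose that $S$ is not planar, or that it is planar and $\kappa=0$. Then $\chi$ restricts to $\chi_{(w,\dots,w)}$ for some $w\neq0$, by B.2 or by $(*)$. Since $\nu(w,\dots,w)=0$, we get $[\chi]\in\Sigma^{n-1}(G)$ from 2.1.4 (i).

Suppose that $S$ is planar and $\kappa\neq0$. Multiplying $\omega$ by a nonzero real number does not change its critical points. So 2.4.1 and 1.1.4 give $[\chi]\in\Sigma^{n-2}(G)$ in all cases, and $[\chi]\in\Sigma^{n-1}(G)$ if $\chi$ is not exceptional.

Finally, let $\chi$ be exceptional. By 2.5.1 and B.4, the local system with monodromy $e^{t\chi}$ has nonzero $H^{n-1}$ for all small $t\in\mathbf C-\{0\}$. By A.3, $[\chi]\notin\Sigma^{n-1}(G;\mathbf Z)$. The inclusions $\Sigma^m(G)\subset\Sigma^m(G;\mathbf Z)$ complete the proof. □

**2.6.4. Remark.** The surfaces with $e(S)\geq0$ need no new argument. The braid groups of the sphere and of the projective plane have no nonzero characters. For the disc and the annulus, see [Escartín Ferrer and Martínez Pérez 2023].

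For the torus, the Klein bottle and the Möbius band, the orbits of circle actions span $H_1(S,\mathbf R)$ and define central braids. By B.2, no nonzero character of $B_n(S)$ vanishes on the centre. All the invariants are then full, by [Meier, Meinert and VanWyk 2001, Lemma 2.1].

## 3. Finiteness properties

**3.1. Corollary.** *Let $e(S)<0$ and $n\geq2$. Let $N$ be a subgroup of infinite index in $B_n(S)$ which contains the commutator subgroup.*

- *If no exceptional character vanishes on $N$, then $N$ is of type $F_{n-1}$ and not of type $FP_n$.*
- *Otherwise $N$ is of type $F_{n-2}$ and not of type $FP_{n-1}$.*

Since the index is infinite, some nonzero character vanishes on $N$. The corollary then follows from 2.1.3 and A.2.

In particular, for non-planar $S$, the commutator subgroup of $B_n(S)$ is always finitely generated, and it is finitely presented exactly when $n\geq3$. For planar $S$, it is finitely generated exactly when $n\geq3$, and finitely presented exactly when $n\geq4$. It is never of type $FP_\infty$.

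**3.2. Corollary.** *Let $C$ be a smooth complex projective curve of genus $g\geq2$, let $L$ be a general line bundle of degree $n\geq2g+2$, and let $\Delta\subset|L|$ be the hypersurface of non-reduced divisors. Then $\pi_1(|L|-\Delta)$ is of type $F_{n-1}$ and not of type $FP_n$. In particular $|L|-\Delta$ is not aspherical.*

*Proof.* Under these hypotheses, $\pi_1(|L|-\Delta)$ is isomorphic to the kernel of the natural surjection $B_n(C)\to H_1(C,\mathbf Z)$ ([Dolgachev and Libgober 1981], [Shimada 2003]). So 3.1 applies. The last assertion holds because $|L|-\Delta$ has the homotopy type of a finite complex. □

The hypersurface $\Delta$ is the dual variety of the embedded curve $C$, so it is irreducible. By the theorems of Bertini and Zariski, a general plane section of $\Delta$ is irreducible and its complement has the same fundamental group. Taking $g=2$, we obtain for every $n\geq6$ an irreducible plane curve whose complement has fundamental group of type $F_{n-1}$ but not $FP_n$.

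## Appendix A. Σ-invariants: reminders

**A.1.** Let $G$ be the fundamental group of a finite aspherical complex $M$. The sphere $\mathbf S(G)$ is the set of nonzero homomorphisms $\chi:G\to\mathbf R$ modulo positive scalars. Given $\chi$, choose a continuous function $h:\widetilde M\to\mathbf R$ with $h(gx)=h(x)+\chi(g)$.

The class $[\chi]$ lies in $\Sigma^m(G)$ if, for every $t$, there is $t'\leq t$ such that the inclusion $\{h\geq t\}\subset\{h\geq t'\}$ is trivial on $\pi_i$ for all $i<m$. Using reduced integral homology instead defines $\Sigma^m(G;\mathbf Z)$. These sets do not depend on $M$ or $h$, they decrease with $m$, and $\Sigma^m(G)\subset\Sigma^m(G;\mathbf Z)$.

**A.2.** If $H\subset G$ has finite index, then $[\chi]\in\Sigma^m(G)$ if and only if $[\chi|_H]\in\Sigma^m(H)$. The same holds for the homological invariants. Indeed, the same pair $(\widetilde M,h)$ serves for both groups.

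A subgroup $N\supset[G,G]$ is of type $F_m$ (resp. $FP_m$) if and only if the class of every nonzero character vanishing on $N$ lies in $\Sigma^m(G)$ (resp. $\Sigma^m(G;\mathbf Z)$). See [Bieri and Renz 1988] and [Renz 1988].

**A.3.** Let $\mathscr L_t$ be the rank one local system on $M$ with monodromy $g\mapsto e^{t\chi(g)}$. If $[\chi]\in\Sigma^m(G;\mathbf Z)$, then there is $t\in\mathbf C$ with $H_i(M,\mathscr L_t)=0$ for all $i\leq m$. This is the upper bound by exponential tangent cones of [Papadima and Suciu 2010].

The set of $t$ for which this vanishing fails is analytic, hence discrete. By duality, $H^i(M,\mathscr L_t)=0$ for all $i\leq m$ and all $t$ outside a discrete subset of $\mathbf C$.

## Appendix B. Configuration spaces: reminders

**B.1.** Forgetting the points one at a time exhibits $X$ as an iterated fibre bundle over $S$. The fibres are copies of $S$ with $1,\dots,n-1$ points removed ([Fadell and Neuwirth 1962]), so they are homotopy equivalent to finite graphs. For $e(S)<0$, it follows that:

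- $X$ is aspherical;
- $e(X)=\prod_{j=0}^{n-1}(e(S)-j)$;
- the cohomology of any local system on $X$ vanishes above degree $n+1$.

Both $X$ and $X/\mathfrak S_n$ have the homotopy type of finite complexes.

**B.2. Lemma.** *If $S$ is not planar, every character of $P_n(S)$ is $\chi_{\underline w}$ for a unique $\underline w$.*

*Proof.* By general position, $\pi_1X\to\pi_1(S)^n$ is surjective, and its kernel is normally generated by the meridians of the diagonals $x_i=x_j$. We show that these meridians vanish in real homology. In the motions below, the other points stay fixed away from the curves used.

If $S$ is not orientable, carry $x_i$ and $x_j$ together around an orientation-reversing simple loop. This gives a free homotopy from the meridian to its inverse.

Otherwise $S$ contains two simple closed curves which cross once, transversally. Let $x_i$ run over one and $x_j$ over the other. The resulting torus meets the diagonal transversally at a single point, so the meridian is a boundary in $X$. □

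**B.3. Lemma.** *There is a linear map $w\mapsto a_w$ from $H^1(S,\mathbf R)$ to closed one-forms on $S$, with $[a_w]=w$, having the following two properties.*

- *On a conformal disc $(D_p,t)$ centred at $p$ with $D_p\cap P\subset\{p\}$, we have $a_w=\operatorname{Im}(r\,dt/t+df)$. Here $f$ is holomorphic, $r$ is real, and $r=0$ if $p\notin P$.*
- *If $w\neq0$, then $a_w$ has finitely many zeros.*

*Proof.* Suppose first that $\bar S$ is a Riemann surface. The meromorphic forms $\eta$ with poles only on $P$, all simple and with real residues, form a real vector space of dimension $b_1(S)$. If $\operatorname{Im}\eta$ is exact, then the residues vanish, and $\eta$ is a holomorphic form with real periods, hence zero. So $\eta\mapsto[\operatorname{Im}\eta]$ is bijective, and we take $a_w=\operatorname{Im}\eta$. The required local shape is preserved by complex conjugation of the coordinate, since $\operatorname{Im}\eta=\operatorname{Im}(-\bar\eta)$.

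If $\bar S$ is not orientable, apply this to its orientation cover. By uniqueness, the representative of a class pulled back from $S$ is invariant under the antiholomorphic deck involution, so it descends to $S$. □

**B.4.** Let $X\subset\mathbf C^n$ be the complement of finitely many affine hyperplanes $\ell=0$. The forms $\frac1{2\pi i}\,d\log\ell$ give a basis of $H^1(X,\mathbf Z)$. Let $\mathscr B^\bullet$ be the complex algebra that they generate, and let $\omega\in\mathscr B^1$.

For all sufficiently small $t\in\mathbf C-\{0\}$, the cohomology of $(\mathscr B^\bullet,\omega\wedge)$ is isomorphic to that of $X$ with coefficients in the local system $\ker(d+t\omega)$. This is the theorem of [Esnault, Schechtman and Viehweg 1992]. Its hypothesis is that certain sums of residues of $t\omega$ are not positive integers, and this holds for small $t$.

## Bibliography

[Barlet 1980] D. Barlet, *Convexité au voisinage d'un cycle*, in Lecture Notes in Math. 807.

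[Bieri, Neumann and Strebel 1987] R. Bieri, W. Neumann, R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90.

[Bieri and Renz 1988] R. Bieri, B. Renz, *Valuations on free resolutions and higher geometric invariants of groups*, Comment. Math. Helv. 63.

[Delzant 2010] T. Delzant, *L'invariant de Bieri–Neumann–Strebel des groupes fondamentaux des variétés kählériennes*, Math. Ann. 348.

[Demailly 1990] J.-P. Demailly, *Cohomology of $q$-convex spaces in top degrees*, Math. Z. 204.

[Dimca, Papadima and Suciu 2009] A. Dimca, Ş. Papadima, A. Suciu, *Non-finiteness properties of fundamental groups of smooth projective varieties*, J. reine angew. Math. 629.

[Dolgachev and Libgober 1981] I. Dolgachev, A. Libgober, *On the fundamental group of the complement to a discriminant variety*, in Lecture Notes in Math. 862.

[Escartín Ferrer and Martínez Pérez 2023] M. Escartín Ferrer, C. Martínez Pérez, *On the Σ-invariants of Artin groups satisfying the $K(\pi,1)$-conjecture*, arXiv:2309.03091.

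[Esnault, Schechtman and Viehweg 1992] H. Esnault, V. Schechtman, E. Viehweg, *Cohomology of local systems on the complement of hyperplanes*, Invent. Math. 109; erratum, ibid. 112.

[Fadell and Neuwirth 1962] E. Fadell, L. Neuwirth, *Configuration spaces*, Math. Scand. 10.

[Koban, McCammond and Meier 2015] N. Koban, J. McCammond, J. Meier, *The BNS-invariant for the pure braid groups*, Groups Geom. Dyn. 9.

[Kochloukova and Vidussi 2023] D. Kochloukova, S. Vidussi, *Higher dimensional algebraic fiberings of group extensions*, J. London Math. Soc. 108.

[Liu 2026] Y. Liu, *A Lefschetz alternative for real characters on smooth quasi-projective varieties*, arXiv:2611.11195.

[Llosa Isenrich and Py 2024] C. Llosa Isenrich, P. Py, *Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices*, Invent. Math. 235.

[Meier, Meinert and VanWyk 2001] J. Meier, H. Meinert, L. VanWyk, *On the Σ-invariants of Artin groups*, Topology Appl. 110.

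[de Miranda e Pereiro and Sgobbi 2023] C. de Miranda e Pereiro, W. Sgobbi, *The BNS invariants of the braid groups and pure braid groups of some surfaces*, arXiv:2308.12377.

[Orgogozo and Riou 2023] F. Orgogozo, J. Riou, *Cycle caractéristique sur une puissance symétrique d'une courbe et déterminant de la cohomologie étale*, arXiv preprint.

[Papadima and Suciu 2010] Ş. Papadima, A. Suciu, *Bieri–Neumann–Strebel–Renz invariants and homology jumping loci*, Proc. London Math. Soc. 100.

[Renz 1988] B. Renz, *Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen*, thesis, Frankfurt.

[Rogov 2024] V. Rogov, *The Bieri–Neumann–Strebel sets of quasi-projective groups*, arXiv:2408.06250.

[Schechtman and Varchenko 1991] V. Schechtman, A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106.

[Scherbak and Varchenko 2003] I. Scherbak, A. Varchenko, *Critical points of functions, $\mathfrak{sl}_2$ representations, and Fuchsian differential equations with only univalued solutions*, Mosc. Math. J. 3.

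[Shimada 2003] I. Shimada, *Fundamental groups of algebraic fiber spaces*, Comment. Math. Helv. 78.

[Simpson 1993] C. Simpson, *Lefschetz theorems for the integral leaves of a holomorphic one-form*, Compositio Math. 87.

[Zaremsky 2017] M. Zaremsky, *Separation in the BNSR-invariants of the pure braid groups*, Publ. Mat. 61.
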